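\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,bm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{{\sf T}}
\newcommand{\F}{{\sf F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\bX}{\bm{X}}
\newcommand{\bY}{\bm{Y}}
\newcommand{\bE}{\bm{E}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\btheta}{\bm{\theta}}
\newcommand{\bta}{\bm{\eta}}
\newcommand{\bSigma}{\mathbf{\Sigma}}
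\newcommand{\Ab}{\mathbf{A}}
\newcommand{\Db}{\mathbf{D}}
\newcommand{\Sb}{\mathbf{S}}
\newcommand{\Zb}{\mathbf{Z}}

\begin{document}

\title{\LARGE A short proof of the moment bound for large autocovariance matrices under dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Han and Li bounded the expected spectral norm deviation of the sample autocovariance matrices of a weakly dependent subgaussian time series in terms of an effective rank. We give a short and elementary proof of their theorem. The series is coupled to a logarithmic number of independent sequences, each of these is handled by a Gaussian change of variables, and the coupling error is handled by computing a second moment. No matrix concentration inequality is used. The argument also removes one of the two dependence assumptions and lowers a factor $(\log np)^3$ to $\log(en)$.
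\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\{\bY_t\}_{t\in\Z}$ be a time series in $\R^p$, observed at times $1,\dots,n$. This paper concerns the expected distance, in the spectral norm $\norm{\cdot}$, between the lag-$m$ sample autocovariance matrix $\hat\bSigma_m:=(n-m)^{-1}\sum_{t=1}^{n-m}\bY_t\bY_{t+m}^\T$ and its mean.

For $m=0$ and independent, identically distributed (i.i.d.) data, the question goes back to \cite{rudelson}. When the data are also centered and subgaussian with covariance matrix $\bSigma_0$, \cite{lounici} and \cite{bunea} obtained
\begin{equation}\label{eq:iid}
\E\norm{\hat\bSigma_0-\bSigma_0}\le C\norm{\bSigma_0}\Big\{\sqrt{\frac{r(\bSigma_0)\log(ep)}{n}}+\frac{r(\bSigma_0)\log(ep)}{n}\Big\},
\end{equation}
where $r(\bSigma_0):=\tr(\bSigma_0)/\norm{\bSigma_0}$ is the effective rank. \cite{kl} removed the logarithms by generic chaining. \cite{zhivotovskiy} later did so by the variational method of \cite{catoni}.

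\cite{hanli} extended \eqref{eq:iid} to all lags and to series with geometrically decaying coupling coefficients, at the price of a factor $(\log np)^3$ in the second term. Their proof first carries the matrix Bernstein inequality of \cite{banna} over to $\tau$-mixing sequences, by repeated decoupling along Cantor-like sets. It then estimates the mixing coefficients and the matrix variance of the truncated summands, and integrates a tail bound. \cite{nakakita} applied the variational method to dependent data. In its corrected form their result needs a log-Sobolev inequality for the joint law of the sample, which the assumptions of Han and Li do not provide.

Our purpose is to prove the main theorem of Han and Li without this machinery. The idea is that the factor $\log(ep)$ in \eqref{eq:iid} is not needed for independent data, so it can be spent on the dependence. We split time into $L$ residue classes, with $L$ of order $\log(ep)$, and couple each class to an independent sequence. The triangle inequality over the classes costs $\sqrt L$, which is exactly the factor allowed. The gap $L$ does not grow with $n$, so the coupling errors are too large to be added up in norm. However, they are centered and nearly uncorrelated, and the second moment of their sum in the Frobenius norm is small enough.

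Section \ref{sec:main} states the results and credits the ingredients. Section \ref{sec:app} gives an application to contractive recursions. Section \ref{sec:proof} contains the proofs.

\section{Main results}\label{sec:main}

We write $\norm{\cdot}_2$ for the Euclidean norm, $\mathbb{S}^{p-1}$ for its unit sphere, and $\norm{\cdot}_\F$ and $\langle\cdot,\cdot\rangle$ for the Frobenius norm and inner product. The letter $C$ denotes a universal constant that may change from line to line. For a real random variable $W$, let
\[
\norm{W}_{L(q)}:=(\E|W|^q)^{1/q},\qquad \norm{W}_{\psi_2}:=\inf\{k>0:\E\exp(W^2/k^2)\le2\}.
\]
A \emph{fresh copy after time $j$} is a sequence $\{\tilde\bY_t\}_{t>j}$, on the same probability space as the series, that has the law of $\{\bY_t\}_{t>j}$ and is independent of $\{\bY_t\}_{t\le j}$. The assumptions of \cite{hanli} are as follows. They require neither stationarity nor centering.

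\begin{enumerate}[label=\textbf{(A\arabic*)}]
\item\label{A1} The quantities
\[
\kappa_1:=\sup_{t\in\Z}\sup_{\bu\in\mathbb{S}^{p-1}}\norm{\bu^\T\bY_t}_{\psi_2},\qquad
\kappa_*:=\sup_{t\in\Z}\max_{\bv\in\{-1,1\}^p}\norm{\bv^\T\bY_t}_{\psi_2}
\]
are finite. We exclude the trivial case $\kappa_1=0$ and put $r_*:=\kappa_*^2/\kappa_1^2$.
\item\label{A2} For some $\gamma_1,\gamma_2,\epsilon>0$ and every $j$, there is a fresh copy after time $j$ with
\[
\norm{\norm{\bY_k-\tilde\bY_k}_2}_{L(1+\epsilon)}\le\gamma_1\kappa_1e^{-\gamma_2(k-j-1)}\quad\text{for all }k>j.
\]
\item\label{A3} For some $\gamma_3,\gamma_4,\epsilon>0$ and every $j$, there is a fresh copy after time $j$ with
\[
\sup_{\bu\in\mathbb{S}^{p-1}}\norm{\bu^\T(\bY_k-\tilde\bY_k)}_{L(1+\epsilon)}\le\gamma_3\kappa_1e^{-\gamma_4(k-j-1)}\quad\text{for all }k>j.
\]
\item\label{A4} For some $c>0$, $\norm{\bu^\T\bY_t}_{\psi_2}^2\le c\,\E(\bu^\T\bY_t)^2$ for all $t\in\Z$ and $\bu\in\R^p$.
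\end{enumerate}

It is convenient to work with a third parameter,
\[
\kappa_2:=\sup_{t\in\Z}\norm{\norm{\bY_t}_2}_{\psi_2}.
\]
By convexity of the exponential, $W^2=\sum_ia_iW_i^2$ with $a_i\ge0$ implies $\norm{W}_{\psi_2}^2\le\sum_ia_i\norm{W_i}_{\psi_2}^2$. We apply this to $\norm{\bY_t}_2^2=\sum_{i=1}^pY_{t,i}^2=2^{-p}\sum_{\bv\in\{-1,1\}^p}(\bv^\T\bY_t)^2$. Together with $|\bu^\T\bY_t|\le\norm{\bY_t}_2$ for unit $\bu$, it gives
\begin{equation}\label{eq:kappa}
\kappa_1^2\le\kappa_2^2\le\min(p\kappa_1^2,\kappa_*^2).
\end{equation}
If \ref{A4} holds and $\E\bY_t\bY_t^\T=\bSigma_0$ for all $t$, we also get
\begin{equation}\label{eq:kappa4}
\kappa_1^2\le c\norm{\bSigma_0},\qquad\kappa_2^2\le c\tr(\bSigma_0).
\end{equation}

\begin{theorem}[Proof in Section \ref{sec:pfmain}]\label{thm:main}
Assume \ref{A1} and \ref{A3}. For integers $0\le m<n$, put $N:=n-m$ and
\[
\ell:=m+1+\gamma_4^{-1}\log\{ep(1+\gamma_3)\}.
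\]
Then, with a universal constant $C$,
\begin{equation}\label{eq:main}
\E\norm{\hat\bSigma_m-\E\hat\bSigma_m}\le C\Big\{\kappa_1\kappa_2\sqrt{\frac{\ell}{N}}+\kappa_2^2\,\frac{\ell\log(eN)}{N}\Big\}.
\end{equation}
\end{theorem}

We have $\ell\le[m+1+\gamma_4^{-1}\{1+\log(1+\gamma_3)\}]\log(ep)$. Substituting this and either \eqref{eq:kappa} or \eqref{eq:kappa4} into \eqref{eq:main} proves the following.

\begin{corollary}\label{cor:hl}
Assume \ref{A1} and \ref{A3} with $\gamma_3=O(1)$. For integers $0\le m<n$,
\[
\E\norm{\hat\bSigma_m-\E\hat\bSigma_m}\le C_1\kappa_1^2\Big\{\sqrt{\frac{r_*\log(ep)}{n-m}}+\frac{r_*\log(ep)\log(en)}{n-m}\Big\},
\]
where $C_1$ depends only on $m$, $\gamma_4$ and the bound on $\gamma_3$. If the series is also centered and second-order stationary with covariance matrix $\bSigma_0$, and \ref{A4} holds, then
\[
\E\norm{\hat\bSigma_m-\E\hat\bSigma_m}\le cC_1\norm{\bSigma_0}\Big\{\sqrt{\frac{r(\bSigma_0)\log(ep)}{n-m}}+\frac{r(\bSigma_0)\log(ep)\log(en)}{n-m}\Big\}.
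\]
\end{corollary}

We first compare this with Theorem 2.1 of \cite{hanli}. That theorem asserts the same two inequalities for $n\ge2$, with $(\log np)^3$ in place of $\log(en)$. It assumes in addition \ref{A2} with $\gamma_1=O(\sqrt{r_*})$, and its constants may also depend on $\epsilon$ and $\gamma_2$. Since $\log(en)\le6(\log np)^3$ for $n\ge2$, Corollary \ref{cor:hl} contains it in full. Their separate log-free bound for Gaussian series is not considered here.

Next, the use of $\kappa_2$ matters for the second inequality. Han and Li deduce that inequality from the first through the relation $\kappa_*^2\asymp\tr(\bSigma_0)$, which can fail. For $\bY_t=g_t(1,\dots,1)^\T$ with i.i.d.\ standard Gaussian $g_t$, one has $\kappa_*^2\asymp p^2$ and $\tr(\bSigma_0)=p$. Going through \eqref{eq:kappa4} establishes the inequality as they stated it.

Finally, the ingredients of the proof are known. Lemma \ref{lem:ind} below is a variant of the independent-case bounds of \cite{kl} and \cite{zhivotovskiy}, and its proof uses the Gaussian perturbation of a bilinear form from \citet[Section 4]{catoni}. We prove it because we need it without identical distributions and without \ref{A4}. Splitting a sum into residue classes goes back at least to \cite{hoeffding}. Building independent variables by successive couplings is the method of \cite{berbee} and \cite{dedecker}, and bounding covariances by coupling is standard in that literature. Stacking $\bY_t$ with $\bY_{t+m}$ appears in the Gaussian argument of Han and Li. What this paper adds is the combination: a gap that does not depend on $n$, made possible by a second moment bound on the coupling error.

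\section{Applications}\label{sec:app}

The prefactor $\gamma_3$ enters Theorem \ref{thm:main} only through its logarithm, so it may be polynomial in $p$. A crude verification of \ref{A3} is therefore enough. As an example, suppose that
\[
\bY_t=G_t(\bY_{t-1},\bE_t),
\]
where $G_t$ is measurable and $\bE_t$ is independent of $\{(\bY_s,\bE_s)\}_{s<t}$. Suppose also that, for some $0<a<1$,
\[
\norm{\norm{G_t(\bx,\bE_t)-G_t(\by,\bE_t)}_2}_{L(2)}\le a\norm{\bx-\by}_2\quad\text{for all }t\in\Z\text{ and }\bx,\by\in\R^p.
\]
This covers the vector autoregression $\bY_t=\Ab\bY_{t-1}+\bE_t$ with $\norm{\Ab}\le a$, and the ARCH model in Section 3 of \cite{hanli}.

\begin{theorem}[Proof in Section \ref{sec:pfapp}]\label{thm:app}
If such a series satisfies \ref{A1}, then \eqref{eq:main} holds with $\ell$ replaced by $m+1+3\log(ep)/\log(1/a)$.
\end{theorem}

\section{Proofs}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:pfmain}

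We need one lemma, which concerns independent vectors only.

\begin{lemma}[Proof in Section \ref{sec:pflem}]\label{lem:ind}
Let $r\ge1$, and let $\bX_1,\dots,\bX_N$ be independent random vectors in $\R^d$ such that, for every $t$,
\begin{equation}\label{eq:tails}
\sup_{\bu\in\mathbb{S}^{d-1}}\E\exp\{(\bu^\T\bX_t)^2\}\le2,\qquad\E\exp(\norm{\bX_t}_2^2/r)\le2.
\end{equation}
Then $\Sb:=\sum_{t=1}^N(\bX_t\bX_t^\T-\E\bX_t\bX_t^\T)$ satisfies $\E\norm{\Sb}\le C\{\sqrt{Nr}+r\log(eN)\}$.
\end{lemma}

We also use the fact that one can sample from a conditional distribution \citep[Theorem 6.10]{kallenberg}: if $V,V'$ are random vectors and $U$ is uniform on $[0,1]$ and independent of $V$, then there is a Borel function $f$ such that $(V,f(V,U))$ has the law of $(V,V')$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By scaling, assume $\kappa_1=1$. Put $r:=\kappa_2^2$, so that $1\le r\le p$ by \eqref{eq:kappa}, and define
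\[
\bX_t:=\frac1{\sqrt2}\begin{pmatrix}\bY_t\\ \bY_{t+m}\end{pmatrix}\in\R^{2p},\qquad\Zb_t:=\bX_t\bX_t^\T,\qquad L:=\lceil5\ell\rceil.
\]
Each $\bX_t$ satisfies \eqref{eq:tails}, by the triangle inequality for $\norm{\cdot}_{\psi_2}$ and by convexity. The matrix $\frac N2(\hat\bSigma_m-\E\hat\bSigma_m)$ is a block of $\sum_{t=1}^N(\Zb_t-\E\Zb_t)$. Since $L\le6\ell$, it suffices to show that
\begin{equation}\label{eq:goal}
\E\Big\|\sum_{t=1}^N(\Zb_t-\E\Zb_t)\Big\|\le C\{\sqrt{NLr}+Lr\log(eN)\}.
\end{equation}

\textbf{Step I (Copies).} For $k\ge L$, apply \ref{A3} with $j=t+m-k<t$, and form $\bX_{t,k}$ and $\Zb_{t,k}$ from $\tilde\bY_t,\tilde\bY_{t+m}$ as above. Then $\bX_{t,k}$ has the law of $\bX_t$ and is independent of $\{\bX_s\}_{s\le t-k}$. As $k/\ell\ge5k/L\ge5$, we have
\[
\gamma_4(k-m-1)\ge\frac k\ell\,\gamma_4(\ell-m-1)\ge5\log\{p(1+\gamma_3)\}+\frac{5k}L.
\]
Summing \ref{A3} over the $2p$ coordinates therefore gives
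\[
\E\norm{\bX_t-\bX_{t,k}}_2\le2p\gamma_3e^{-\gamma_4(k-m-1)}\le2p^{-4}e^{-5k/L}.
\]
For any two vectors,
\[
\norm{\bx\bx^\T-\by\by^\T}_\F^2\le\norm{\bx-\by}_2^2(\norm{\bx}_2+\norm{\by}_2)^2\le\norm{\bx-\by}_2^{1/2}(\norm{\bx}_2+\norm{\by}_2)^{7/2}.
\]
Also $\E\norm{\bX_t}_2^7\le Cp^{7/2}$ by \eqref{eq:tails}. The Cauchy--Schwarz inequality now yields
\begin{equation}\label{eq:close}
\E\norm{\Zb_t-\Zb_{t,k}}_\F^2\le C(p^{-4}e^{-5k/L})^{1/2}p^{7/4}\le Ce^{-2k/L}\qquad(k\ge L).
\end{equation}

\textbf{Step II (Independent classes).} Let $U_1,\dots,U_N$ be i.i.d.\ uniform variables, independent of everything so far. Let $\cG_s:=\sigma(\bX_i,U_i:1\le i\le s)$, which is trivial for $s\le0$. Choose $\bX_t^*=f_t(\bX_1,\dots,\bX_t,U_t)$ so that
\[
(\bX_1,\dots,\bX_t,\bX_t^*)\quad\text{has the law of}\quad(\bX_1,\dots,\bX_t,\bX_{t,L}).
\]
Then $\bX_t^*$ is $\cG_t$-measurable, has the law of $\bX_t$, and is independent of $(\bX_i)_{1\le i\le t-L}$. The variables $(U_i)_{1\le i\le t-L}$ are independent of $(\bX_1,\dots,\bX_t,U_t)$, so $\bX_t^*$ is in fact independent of $\cG_{t-L}$. Hence the vectors $\bX_t^*$ are mutually independent within each residue class modulo $L$.

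Put $\Zb_t^*:=\bX_t^*\bX_t^{*\T}$, and let $N_1,\dots,N_L$ be the sizes of the classes in $\{1,\dots,N\}$. Applying Lemma \ref{lem:ind} to each nonempty class, we obtain
\begin{equation}\label{eq:indpart}
\E\Big\|\sum_{t=1}^N(\Zb_t^*-\E\Zb_t)\Big\|\le C\sum_{i=1}^L\{\sqrt{N_ir}+r\log(eN)\}\le C\{\sqrt{NLr}+Lr\log(eN)\}.
\end{equation}

\textbf{Step III (Coupling error).} The matrix $\Db_t:=\Zb_t-\Zb_t^*$ is centered and $\cG_t$-measurable, and $\E\norm{\Db_t}_\F^2\le C$ by \eqref{eq:close}. Let $1\le s\le t\le N$ and $k:=t-s$. If $k\ge L$, both $\Zb_t^*$ and $\Zb_{t,k}$ are independent of $\cG_s$, so both are orthogonal to $\Db_s$ in expectation. By Cauchy--Schwarz and \eqref{eq:close},
\[
\E\langle\Db_s,\Db_t\rangle=\E\langle\Db_s,\Zb_t-\Zb_{t,k}\rangle\le Ce^{-k/L}.
\]
If $k<L$, the bound $\E\langle\Db_s,\Db_t\rangle\le Ce^{-k/L}$ follows from Cauchy--Schwarz alone. Therefore
\[
\Big(\E\Big\|\sum_{t=1}^N\Db_t\Big\|\Big)^2\le\E\Big\|\sum_{t=1}^N\Db_t\Big\|_\F^2\le C\sum_{s,t=1}^Ne^{-|t-s|/L}\le CNL.
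\]
Together with \eqref{eq:indpart} and $r\ge1$, this proves \eqref{eq:goal}.
\end{proof}

\subsection{Proof of the auxiliary lemma}\label{sec:pflem}

\begin{proof}[Proof of Lemma \ref{lem:ind}]
Put $b:=2r\log(eN)$. For $z\ge0$,
\[
z\mathbf 1_{\{z>b\}}\le2re^{z/(2r)}e^{(z-b)/(2r)}=\frac{2r}{eN}e^{z/r}.
\]
Thus replacing each $\bX_t$ by $\bX_t\mathbf 1_{\{\norm{\bX_t}_2^2\le b\}}$ changes $\E\norm{\Sb}$ by at most $8r/e$, and it preserves \eqref{eq:tails}. We may therefore assume $\norm{\bX_t}_2^2\le b$.

Fix $0<\lambda\le r/(16b)$, so that $\lambda\le1/32$. For $\bx,\by\in\R^d$, define
\[
\xi_t:=(\bx^\T\bX_t)(\by^\T\bX_t),\qquad
\Lambda(\bx,\by):=\sum_{t=1}^N(\log\E e^{\lambda\xi_t}-\lambda\E\xi_t),\qquad
F(\bx,\by):=\lambda\bx^\T\Sb\by-\Lambda(\bx,\by).
\]
By independence, $\E e^{F(\bx,\by)}=1$. Also $|F(\bx,\by)|\le4\lambda Nb\norm{\bx}_2\norm{\by}_2$, so $F$ is integrable against Gaussian measures.

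Let $\btheta,\bta$ be independent $N(\mathbf 0,r^{-1}\mathbf I_d)$ vectors, independent of the data, and let $\E'$ denote the expectation over them. By Fubini's theorem, $W:=\E'e^{F(\btheta,\bta)}$ has mean one. For unit vectors $\bu,\bv$, shifting the Gaussian integral and applying Jensen's inequality give
\begin{align}
W&=\E'\exp\{F(\bu+\btheta,\bv+\bta)-r\bu^\T\btheta-r\bv^\T\bta-r\}\notag\\
&\ge\exp\{\lambda\bu^\T\Sb\bv-\E'\Lambda(\bu+\btheta,\bv+\bta)-r\}.\label{eq:shift}
\end{align}

It remains to bound $\E'\Lambda$. From $\log z\le z-1$ and $e^z-1-z\le z^2e^{|z|}$, we get $\Lambda(\bx,\by)\le\lambda^2\sum_t\E\xi_t^2e^{\lambda|\xi_t|}$. At $(\bx,\by)=(\bu+\btheta,\bv+\bta)$, we have $|\xi_t|\le4\max_{\bw}(\bw^\T\bX_t)^2$, where $\bw$ runs over $\bu,\bv,\btheta,\bta$. Hence
\[
\E'\Lambda(\bu+\btheta,\bv+\bta)\le16\lambda^2\sum_{t=1}^N\sum_{\bw}\E'\E\big[(\bw^\T\bX_t)^4e^{4\lambda(\bw^\T\bX_t)^2}\big].
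\]
For $\bw=\bu,\bv$, the expectation is at most $C$, by \eqref{eq:tails} and $4\lambda\le1/8$. For $\bw=\btheta,\bta$, given $\bX_t$, the variable $\bw^\T\bX_t$ has the law of $g\norm{\bX_t}_2/\sqrt r$ with $g$ standard Gaussian. Since $4\lambda\norm{\bX_t}_2^2/r\le1/4$, the expectation is at most $\E(\norm{\bX_t}_2^4/r^2)\,\E(g^4e^{g^2/4})\le C$. Thus $\E'\Lambda(\bu+\btheta,\bv+\bta)\le CN\lambda^2$ for all unit $\bu,\bv$.

Taking logarithms in \eqref{eq:shift} and then the supremum over $\bu,\bv$, we find
\[
\lambda\norm{\Sb}\le r+CN\lambda^2+\log W.
\]
As $\log W\le W-1$ and $\E W=1$, it follows that $\E\norm{\Sb}\le r/\lambda+CN\lambda$. The choice $\lambda=\min\{\sqrt{r/N},\,r/(16b)\}$ finishes the proof.
\end{proof}

\subsection{Proof of the result in Section \ref{sec:app}}\label{sec:pfapp}

\begin{proof}[Proof of Theorem \ref{thm:app}]
Given $j$, let $\tilde\bY_j$ have the law of $\bY_j$ and be independent of everything else. Set $\tilde\bY_t:=G_t(\tilde\bY_{t-1},\bE_t)$ for $t>j$. This is a fresh copy after time $j$. Iterating the contraction, and using $\norm{\cdot}_{L(2)}\le\norm{\cdot}_{\psi_2}$ and \eqref{eq:kappa}, we obtain
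\[
\norm{\norm{\bY_k-\tilde\bY_k}_2}_{L(2)}\le2\kappa_2a^{k-j}\le2\sqrt p\,\kappa_1a^{k-j}\qquad(k>j).
\]
So \ref{A3} holds with $\epsilon=1$, $\gamma_3=2\sqrt p$ and $\gamma_4=\log(1/a)$. Since $ep(1+2\sqrt p)\le(ep)^3$, Theorem \ref{thm:main} gives the claim.
\end{proof}

\end{document}
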